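\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exe}[teo]{Example}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Pics}{\mathbf{PicS}}
\newcommand{\T}{\Theta}
\newcommand{\Gm}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\fr}{\dashrightarrow}
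\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Partial kernels and a long exact sequence for partial generalized crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial action, partial representation, crossed product, obstruction, Picard group.}
\subjclass[2020]{Primary 16W22, 16D20, 16S35; Secondary 20J06, 20M50.}

\begin{abstract}
We extend the seven term exact sequence of Dokuchaev and Rocha to an infinite
exact sequence. It is attached to a partial kernel $\T$ of an arbitrary monoid
over a ring with local units, that is, to a family of bimodules which is a
partial representation up to invertible modules over the centre. No factor set
is assumed. The eighth term $\HH^3$ contains a class which vanishes precisely
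when $\T$ is similar to a partial generalized crossed product. For every unital
partial action of a group on a commutative ring $\Z$, each element of $\HH^3$ is
shown to be the obstruction of a partial kernel over a unital ring with centre $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to continue the seven term exact sequence of M. Dokuchaev and
I. Rocha \cite{DR} indefinitely to the right, to weaken its hypotheses, and to
find the ring theoretic meaning of the first new term. The prototype of such
sequences is due to S. U. Chase, D. K. Harrison and A. Rosenberg \cite{CHR}.
For a Galois extension $R^G\subseteq R$ of commutative rings it reads
\begin{multline*}
1\to H^1(G,\U(R))\to\Pic(R^G)\to\Pic(R)^G\to H^2(G,\U(R))\\
\to B(R/R^G)\to H^1(G,\Pic(R))\to H^3(G,\U(R)).
\end{multline*}
T. Kanzaki \cite{Kan} derived it from generalized crossed products.
Y. Miyashita \cite{Miy} found a version for non-commutative rings, which
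L. El Kaoutit and J. G\'omez-Torrecillas \cite{EG} carried over to rings with
local units. The case of a partial Galois extension was treated in \cite{DPPR},
by means of the cohomology of \cite{DK}.

The sequence of \cite{DR} starts from a unital ring $R$ with centre $\Z$ and a
unital partial representation $\T$ of a group $G$ by $R$-subbimodules of an
overring. The overring supplies a factor set, hence a partial generalized
crossed product $\Delta(\T)$, and the result is the exactness of
\begin{multline}\label{DRseq}
1\to H^1_\T(G,\al,\Z)\to\p_\Z(\Delta(\T)/R)^{(G)}\to
\Pic_\Z(R)\cap\Pics_\Z(R)^{\al^*}\to H^2_\T(G,\al,\Z)\\
\to\B(\T/R)\to\overline H^1(G,\al^*,\Pics_0(R))\to H^3_\T(G,\al,\Z).
\end{multline}
It was proved in \cite{DPR} that \eqref{DRseq} contains the sequence of
\cite{DPPR}. More recently A. E. Antony and Y. Ginosar \cite{AG} gave a seven
term sequence of monoids for a global action on a commutative ring, in which
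the base algebra is allowed to vary. All these sequences end at $H^3$, and
their last map is in general not onto.

For commutative rings, infinite sequences are known in Amitsur cohomology and
for global group actions. They are due to O. Villamayor and D. Zelinsky
\cite{VZ} and to A. Hattori \cite{Hat1,Hat2}, and K.-H. Ulbrich \cite{Ulb}
placed them in the cohomology of Picard categories. We borrow from Hattori and
M. Takeuchi \cite{Tak} the idea of defining the new terms by a mapping cone.
These works do not deal with partial actions, and their groups in low degrees
are not those of Miyashita, which involve the possibly non-abelian group
$\Pic_\Z(R)$.

A second line of work concerns obstructions. S. Eilenberg and S. MacLane
\cite{EM} attached a class in $H^3$ to an abstract kernel of groups and showed
that all classes occur. For algebras with a global action on the centre such
classes are studied in \cite{CG,Hue}. Partial versions appear in \cite{DKM},
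for semilattices of groups, and in \cite{DR}, for partial representations into
$\Pics(R)$. We treat the more general situation in which the bimodules multiply
correctly only up to invertible $\Z$-modules. The obstruction then lives in the
eighth term of our sequence.

Section~\ref{sec:back} introduces our main tool, the fractional isomorphisms of
bimodules. They exist whenever two bimodules differ by an invertible
$\Z$-module, and each has a divisor which records the difference. In
Section~\ref{sec:ker} we define partial kernels $\T$ of a monoid $M$, the groups
$\HH^n(M,\al)$ and the class $o(\T)\in\HH^3(M,\al)$. Theorem~\ref{teo:obs} shows
that $o(\T)$ is the only obstruction to turning $\T$ into a crossed product.
Section~\ref{sec:real} proves that, for groups, every element of $\HH^3$ is an
obstruction (Theorem~\ref{teo:real}). This yields a description of $\HH^3$ in
the style of a Brauer group (Corollary~\ref{cor:brauer}). The use of a free
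presentation for such a purpose goes back to the theory of group kernels and,
for operator algebras, to C. Sutherland \cite{Sut}. Here it has to be combined
with a semi-saturated lift of the partial action and with divisors.

In Section~\ref{sec:seq} we assemble the sequence. It holds for every monoid,
every ring with local units and every partial kernel, obstructed or not, and
has the form (Theorem~\ref{teo:main})
\begin{align*}
1&\to H^1(M,\al,\U)\to\p(\T/R)\to\Pic_\Z(R)^M\to H^2(M,\al,\U)\to\B(\T/R)
\to\overline H^1(M,\al,\Pic)\\
&\to H^3(M,\al,\U)\to\HH^3(M,\al)\to H^2(M,\al,\Pic)\to H^4(M,\al,\U)
\to\HH^4(M,\al)\to\cdots.
\end{align*}
Under the hypotheses of \cite{DR} its first seven terms are those of
\eqref{DRseq}. Example~\ref{exe:34} shows that it need not terminate. The
realization theorem is proved for groups only, and for $n\geq4$ we describe
$\HH^n$ only cohomologically.

\section{Background}\label{sec:back}

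Throughout, $R$ is a ring with local units: every finite subset of $R$ lies in
$uRu$ for some idempotent $u\in R$. A bimodule is an $R$-bimodule $P$ with
$RP=P=PR$, and $\ot$ means $\ot_R$. The ring $\Z=\End_{R\text{-}R}(R)$ is
commutative and unital, and acts on both sides of every bimodule. If $R$ has an
identity, $\Z$ is its centre. For a $\Z$-module $L$, the bimodule $L\ot_\Z P$ is
formed with the left action of $\Z$ on $P$. We write $P|Q$ if $P$ is isomorphic
to a direct summand of some $Q^n$.

\subsection{Partial equivalences and the relation $P|Q$}

\begin{defi}
A bimodule $P$ is a \emph{partial equivalence} if there are idempotents
$e,f\in\Z$ such that $P=eP=Pf$ and $P$ is an invertible $(Re,Rf)$-bimodule.
\end{defi}

Tensoring with an invertible bimodule is an equivalence of bimodule categories.
Hence left multiplication identifies $\Z e$ with $\End_{R\text{-}R}(P)$, and
right multiplication does the same for $\Z f$. So there is a unique map
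$\al_P:\Z\to\Z e$ with
\[
pz=\al_P(z)p\qquad(p\in P,\ z\in\Z).
\]
It is the projection onto $\Z f$ followed by a ring isomorphism $\Z f\to\Z e$.
We put $e_P=e=\al_P(1)$.

For an idempotent $\e\in\Z$, the bimodules $\e P$ and $P\e=\al_P(\e)P$ are again
partial equivalences. If $Q$ is another one, then so is
$P\ot Q=P\e\ot\e Q$, where $\e=fe_Q$. We have
\begin{equation}\label{alphaPQ}
\al_{\e P}=\e\al_P,\qquad \al_{P\ot Q}=\al_P\al_Q.
\end{equation}

\begin{lem}\label{lem:sim}
Let $Q$ be a partial equivalence and $e=e_Q$.
\begin{itemize}
\item[(i)] The functor $L\mapsto L\ot_\Z Q$ is an equivalence from the finitely
generated projective $\Z e$-modules to the bimodules $P$ with $P|Q$.
\item[(ii)] $P=L\ot_\Z Q$ is a partial equivalence with $e_P=e$ if and only if
$L$ is an invertible $\Z e$-module. In this case $\al_P=\al_Q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $\Hom_\Z(L,L')\to\Hom_{R\text{-}R}(L\ot_\Z Q,L'\ot_\Z Q)$ is
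bijective for $L=L'=\Z e$, and therefore for all direct summands of free modules
of finite rank. A direct summand of $Q^n$ is the image of an idempotent matrix
over $\Z e$.

(ii) If $L$ is invertible, then $P\simeq(L\ot_\Z R)\ot Q$ and $L\ot_\Z R$ is an
invertible $\Z$-central $Re$-bimodule. Conversely,
$\End_\Z(L)=\End_{R\text{-}R}(P)=\Z e$ forces $L$ to have rank one.
\end{proof}

Partial equivalences $P$ and $Q$ are \emph{similar}, written $P\sim Q$, if
$e_P=e_Q$ and $P|Q$. By the lemma, this means that $P\simeq L\ot_\Z Q$ with $L$
invertible over $\Z e_Q$. It is an equivalence relation compatible with $\ot$.

\subsection{Idempotents and divisors}

Let $\hZ=\prod_{\mathfrak m}\Z_{\mathfrak m}$, the product being over the
maximal ideals, so that $\Z\subseteq\hZ$. For an idempotent $e\in\Z$ put
\[
\U(e)=\U(\Z e),\qquad \I(e)=\U(\hZ e),\qquad \Pic(e)=\Pic(\Z e).
\]
Let $\D(e)$ be the group of those $\Z$-submodules $L\subseteq\hZ e$ for which
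$LL^{-1}=\Z e$ for some $\Z$-submodule $L^{-1}\subseteq\hZ e$. Define
$\partial:\I(e)\to\D(e)$ by $\partial u=u\Z$. The next lemma is a variant of
standard facts on invertible submodules \cite[Ch.~II, \S5]{Bou}.

\begin{lem}\label{lem:div}
Each $L\in\D(e)$ is an invertible $\Z e$-module, and multiplication
$L\ot_\Z L'\to LL'$ is bijective for $L,L'\in\D(e)$. Every isomorphism $L\to L'$
is multiplication by a unique $u\in\I(e)$. The sequence
\[
1\to\U(e)\to\I(e)\xrightarrow{\ \partial\ }\D(e)\to\Pic(e)\to1
\]
is exact.
\end{lem}

\begin{proof}
We may assume $e=1$. Write $1=\sum l_ik_i$ with $l_i\in L$ and $k_i\in L^{-1}$.
The map $w\mapsto\sum l_i\ot k_iw$ is inverse to the multiplication
$L\ot_\Z L'\to LL'$. In particular $L\ot_\Z L^{-1}\simeq\Z$. A homomorphism
$g:L\to L'$ is multiplication by $u=\sum g(l_i)k_i$. Since
$L\hZ=L'\hZ=\hZ$, the element $u$ is unique, and it is a unit if $g$ is bijective.

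Only the surjectivity of $\D(1)\to\Pic(\Z)$ remains. Let $E$ be an invertible
module and choose a basis of each $E_{\mathfrak m}$. Taking coordinates in these
bases and in the dual ones gives embeddings $j:E\to\hZ$ and $j':E^*\to\hZ$ with
$j(v)j'(g)=g(v)$. Thus $j(E)j'(E^*)=\Z$.
\end{proof}

Call a ring homomorphism \emph{admissible} if it is a projection onto a direct
factor followed by an isomorphism. The ring $\hZ$ and the sequence of
Lemma~\ref{lem:div} are functorial for such maps. Thus, for $F$ any of
$\U,\I,\D,\Pic$, we have restrictions $F(e)\to F(\e e)$, $c\mapsto\e c$, and maps
$\al_P:F(e)\to F(\al_P(e))$, and these obey \eqref{alphaPQ}. A product of
elements of several groups $F(e_i)$ is always formed after restriction to
$\prod e_i$.

For partial equivalences $Q,Q'$ and $L\in\D(e_Q)$, $L'\in\D(e_{Q'})$,
Lemma~\ref{lem:div} gives an isomorphism
\begin{equation}\label{can}
\begin{aligned}
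(L\ot_\Z Q)\ot(L'\ot_\Z Q')&\longrightarrow L\al_Q(L')\ot_\Z(Q\ot Q'),\\
(l\ot q)\ot(l'\ot q')&\longmapsto l\al_Q(l')\ot q\ot q'.
\end{aligned}
\end{equation}

\subsection{Fractional isomorphisms}

\begin{defi}
Let $P,Q$ be partial equivalences with $e_P=e_Q=e$. A \emph{fractional
isomorphism} $\varphi:P\fr Q$ is a pair consisting of an element
$\dv\varphi=L\in\D(e)$, its \emph{divisor}, and a bimodule isomorphism
$\varphi^0:P\to L\ot_\Z Q$.
\end{defi}

Those with divisor $\Z e$ are identified with ordinary isomorphisms. For each
$L\in\D(e)$ there is a \emph{tautological} fractional isomorphism
$(L,\id):L\ot_\Z Q\fr Q$. We use three operations.
\begin{itemize}
\item If $\psi:Q\fr T$ has divisor $L'$, then $\psi\varphi$ has divisor $LL'$,
and $(\psi\varphi)^0$ is $(\id_L\ot\psi^0)\varphi^0$ followed by the
multiplication $L\ot_\Z L'\to LL'$.
\item If $\varphi':P'\fr Q'$, then $\varphi\ot\varphi'$ is
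$\varphi^0\ot\varphi'^0$ followed by \eqref{can}.
\item If $u\in\I(e)$, then $u\varphi=(uL,(u\ot\id)\varphi^0)$.
\end{itemize}
For an idempotent $\e$, the restriction $\id_{R\e}\ot\varphi:\e P\fr\e Q$ is
again denoted by $\varphi$.

\begin{lem}\label{lem:frac}
\begin{itemize}
\item[(i)] Fractional isomorphisms $P\fr Q$ exist if and only if $P\sim Q$, and
then $\I(e_P)$ acts simply transitively on them.
\item[(ii)] They form a groupoid, on which $\ot$ is an associative bifunctor
with unit $R$.
\item[(iii)] With the above notation,
\begin{gather*}
(u\psi)\varphi=\psi(u\varphi)=u(\psi\varphi),\qquad
(u\varphi)\ot(u'\varphi')=u\al_P(u')(\varphi\ot\varphi'),\\
\dv(\psi\varphi)=\dv\psi\dv\varphi,\quad \dv(u\varphi)=\partial u\dv\varphi,\quad
\dv(\varphi\ot\varphi')=\dv\varphi\;\al_P(\dv\varphi').
\end{gather*}
\end{itemize}
\end{lem}

\begin{proof}
Existence in (i) follows from Lemmas~\ref{lem:sim} and~\ref{lem:div}. Two
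fractional isomorphisms $P\fr Q$ differ by an isomorphism
$L\ot_\Z Q\to L'\ot_\Z Q$. By the same lemmas this is $u\ot\id$ for a unique $u$
with $uL=L'$.

Item (iii) is read off from the definitions, since $\al_P=\al_Q$. Composition is
associative because $\hZ$ is. The interchange law
$(\psi\ot\psi')(\varphi\ot\varphi')=\psi\varphi\ot\psi'\varphi'$ amounts, on
simple tensors, to the equality
$l\al_P(l')\cdot k\al_P(k')=lk\,\al_P(l'k')$ in $\hZ$. The associativity of
$\ot$ amounts to
$l\al_P(l')\al_{P\ot P'}(l'')=l\al_P(l'\al_{P'}(l''))$.
Finally, given $\varphi:P\fr Q$, take any $\psi:Q\fr P$. By (i),
$\psi\varphi=u\,\id$ for some $u$, so $u^{-1}\psi$ is a left inverse of
$\varphi$. Hence all morphisms are invertible.
\end{proof}

\section{Partial kernels and partial generalized crossed products}\label{sec:ker}

\subsection{Partial actions, partial kernels and partial cohomology}

Let $M$ be a monoid. By a \emph{unital partial action} $\al$ of $M$ on $\Z$ we
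mean a family of idempotents $1_x$ and admissible maps $\al_x:\Z\to\Z1_x$ with
\[
\al_1=\id,\qquad \al_x\al_y=1_x\al_{xy}\qquad(x,y\in M).
\]
In particular $\al_x(1_y)=1_x1_{xy}$. For a group this is the usual notion, our
$\al_x(z)$ being what is usually written $\al_x(z1_{x^{-1}})$.

\begin{defi}
A \emph{partial kernel} of $M$ over $R$ is a family $\T=(\T_x)_{x\in M}$ of
partial equivalences such that, with $1_x=e_{\T_x}$,
\[
\T_1\sim R,\qquad \T_x\ot\T_y\sim1_x\T_{xy}\qquad(x,y\in M).
\]
It is \emph{strict} if $\T_x\ot\T_y\simeq1_x\T_{xy}$ for all $x,y$. Partial
kernels $\Gm$ and $\T$ are \emph{similar} if $\Gm_x\sim\T_x$ for all $x$.
\end{defi}

By \eqref{alphaPQ}, the maps $\al_x=\al_{\T_x}$ form a unital partial action.
Similar kernels induce the same action.

\begin{exe}\label{exe:ker}
(a) For a group $G$ and a unital ring $R$, the unital partial representations
$G\to\Pics(R)$ are strict partial kernels, and $\al$ is the partial action
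defined in \cite[Section 3.2]{DR}. Conversely, if $\T$ is strict, then
$\T_1\simeq R$, since it is an invertible idempotent, and the identities of a
unital partial representation follow from $\T_x\ot\T_y\simeq1_x\T_{xy}$.

(b) Any homomorphism from a monoid, for instance an inverse monoid, to the
monoid of isomorphism classes of partial equivalences is a strict partial kernel.

(c) Over an Azumaya $\Z$-algebra every $\Z$-central invertible bimodule has the
form $L\ot_\Z R$. So any family of partial equivalences $\T_x$ for which the
$\al_{\T_x}$ form a unital partial action is a partial kernel.
\end{exe}

Fix $\al$, let $F$ be one of $\U,\I,\D,\Pic$, and put
\[
C^n(F)=\prod_{(x_1,\dots,x_n)\in M^n}F(1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n}),
\qquad C^0(F)=F(1).
\]
As in \cite{DK}, the coboundary is
\[
\delta c(x_1,\dots,x_{n+1})=\al_{x_1}(c(x_2,\dots,x_{n+1}))
\prod_{i=1}^nc(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})^{(-1)^i}
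c(x_1,\dots,x_n)^{(-1)^{n+1}}.
\]
By functoriality and the relation $\al_x\al_y=1_x\al_{xy}$, the $n+2$ maps
occurring here are the cofaces of a cosimplicial abelian group, whose
codegeneracies insert the argument $1$. In particular $\delta\delta=1$. We write
$Z^n(F)$ for the cocycles and $H^n(F)=H^n(M,\al,F)$ for the cohomology.

\subsection{The groups $\HH^n(M,\al)$}

Consider the complex
\[
K^n=C^n(\I)\times C^{n-1}(\D),\qquad d(a,L)=\bigl(\delta a,\ \partial a\,(\delta L)^{-1}\bigr),
\]
where $C^{-1}=1$, and put $\HH^n=\HH^n(M,\al)=H^n(K)$. These groups depend only
on $\Z$ and $\al$.

If $L\in C^{n-1}(\D)$ lifts a cocycle $[L]\in Z^{n-1}(\Pic)$, then
$\delta L=\partial a$ for some $a\in C^n(\I)$, and $\delta a\in Z^{n+1}(\U)$. We
denote the class of $\delta a$ by $\tau[L]$.

\begin{pro}\label{pro:les}
The maps $a\mapsto(a,1)$, $(a,L)\mapsto[L]$ and $\tau$ form an exact sequence
\[
\cdots\to H^n(\U)\to\HH^n\to H^{n-1}(\Pic)\xrightarrow{\ \tau\ }H^{n+1}(\U)\to\HH^{n+1}\to\cdots.
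\]
\end{pro}

\begin{proof}
Let $K'\subseteq K$ be the subcomplex
$C^n(\I)\times\partial C^{n-1}(\I)$. By Lemma~\ref{lem:div}, $K/K'$ is
$C^{\bullet-1}(\Pic)$ with the differential inverted. The quotient
$K'/C^\bullet(\U)$ is the cone of the identity of $\partial C^\bullet(\I)$, hence
acyclic. Now take the cohomology sequence of the pair $(K,K')$. If
$\delta L=\partial a$, then $d(a,L)=(\delta a,1)$, so the connecting map is $\tau$.
\end{proof}

Any $L\in C^0(\D)$ gives a coboundary $d(1,L)$. We shall also need the group
obtained without dividing by these:
\[
\C(\al)=Z^2(K)\big/\{d(u,1):u\in C^1(\I)\}.
\]
Let $\zeta:\C(\al)\to Z^1(\Pic)$ be induced by $(b,L)\mapsto[L]$.

\begin{cor}\label{cor:C}
The following sequence is exact:
\[
1\to H^2(\U)\to\C(\al)\xrightarrow{\ \zeta\ }Z^1(\Pic)\xrightarrow{\ \tau\ }H^3(\U)
\to\HH^3\to H^2(\Pic)\to\cdots.
\]
\end{cor}

\begin{proof}
If $(b,1)=d(u,1)$, then $u\in C^1(\U)$ and $b=\delta u$, which gives injectivity.
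If $\zeta(b,L)=1$, then $L=\partial u$, and the class of $(b,L)$ is that of
$(b\,\delta u^{-1},1)$, which comes from $Z^2(\U)$. The image of $\zeta$ contains
the coboundaries, since $\zeta(d(1,L))=\delta[L]^{-1}$. The rest follows from
Proposition~\ref{pro:les}.
\end{proof}

\subsection{Multiplications and the obstruction}

A \emph{multiplication} on a partial kernel $\T$ is any family of fractional
isomorphisms $\mu_{x,y}:\T_x\ot\T_y\fr1_x\T_{xy}$. Multiplications exist by
Lemma~\ref{lem:frac}(i). The same lemma gives a unique $a_\mu\in C^3(\I)$ with
\begin{equation}\label{assoc}
\mu_{x,yz}(\id\ot\mu_{y,z})=a_\mu(x,y,z)\,\mu_{xy,z}(\mu_{x,y}\ot\id),
\end{equation}
both sides being fractional isomorphisms
$\T_x\ot\T_y\ot\T_z\fr1_x1_{xy}\T_{xyz}$. Put
\[
\omega(\T,\mu)=(a_\mu,\dv\mu)\in K^3.
\]
Thus $\omega(\T,\mu)=1$ means that the $\mu_{x,y}$ are ordinary isomorphisms and
are associative. In that case $\mu$ is a \emph{factor set}, and $(\T,\mu)$, or
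the ring $\Delta(\T)=\bigoplus_x\T_x$, is a \emph{partial generalized crossed
product}. An isomorphism of crossed products is a family of bimodule
isomorphisms which preserves the factor sets.

\begin{lem}
$\omega(\T,\mu)$ is a cocycle.
\end{lem}

\begin{proof}
Write $a=a_\mu$. Taking divisors in \eqref{assoc} gives
$\delta(\dv\mu)=\partial a$. Denote by $x(y(zt))$, $((xy)z)t$ and so on the five
iterated multiplications on $\T_x\ot\T_y\ot\T_z\ot\T_t$. By \eqref{assoc} and
Lemma~\ref{lem:frac},
\begin{align*}
x(y(zt))&=\al_x(a(y,z,t))\,a(x,yz,t)\,a(x,y,z)\cdot((xy)z)t,\\
x(y(zt))&=a(x,y,zt)\,a(xy,z,t)\cdot((xy)z)t,
\end{align*}
where the first line passes through $x((yz)t)$ and $(x(yz))t$, and the second
through $(xy)(zt)$. Since the scalars act freely, $\delta a=1$.
\end{proof}

Let $(\Gm,\nu)$ and $(\T,\mu)$ be similar kernels with multiplications, and let
$\varphi:\Gm\fr\T$ be any family $\varphi_x:\Gm_x\fr\T_x$. Define
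$c(\varphi)=(b,L)\in K^2$ by
\begin{equation}\label{defc}
L_x=\dv\varphi_x,\qquad
\mu_{x,y}(\varphi_x\ot\varphi_y)=b(x,y)\,\varphi_{xy}\nu_{x,y}.
\end{equation}
So $c(\varphi)=1$ exactly when $\varphi$ consists of ordinary isomorphisms
carrying $\nu$ to $\mu$.

\begin{lem}\label{lem:c}
\begin{itemize}
\item[(i)] $\omega(\T,\mu)=\omega(\Gm,\nu)\,dc(\varphi)$.
\item[(ii)] $c(\varphi\psi)=c(\varphi)c(\psi)$ for composable families.
\item[(iii)] $c(u\varphi)=c(\varphi)\,d(u,1)$ for $u\in C^1(\I)$.
\item[(iv)] Given $(\T,\mu)$, every element of $K^2$ equals $c(\varphi)$ for some
$(\Gm,\nu)$ and some $\varphi:\Gm\fr\T$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Taking divisors in \eqref{defc} gives
$\dv\mu=\dv\nu\cdot\partial b\,(\delta L)^{-1}$. Applying \eqref{defc} twice,
\begin{align*}
\mu(\id\ot\mu)(\varphi_x\ot\varphi_y\ot\varphi_z)
&=\al_x(b(y,z))\,b(x,yz)\,\varphi_{xyz}\,\nu(\id\ot\nu),\\
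\mu(\mu\ot\id)(\varphi_x\ot\varphi_y\ot\varphi_z)
&=b(x,y)\,b(xy,z)\,\varphi_{xyz}\,\nu(\nu\ot\id).
\end{align*}
Hence $a_\mu=a_\nu\,\delta b$.

(ii) Substitute the equation \eqref{defc} for $\psi$ into that for $\varphi$.

(iii) Replacing $\varphi$ by $u\varphi$ multiplies $L$ by $\partial u$ and
$b(x,y)$ by $u_x\al_x(u_y)u_{xy}^{-1}$.

(iv) Given $(b,L)$, take $\Gm_x=L_x\ot_\Z\T_x$ with $\varphi_x$ tautological, and
use \eqref{defc} to define $\nu$.
\end{proof}

By (i), the class $o(\T)=[\omega(\T,\mu)]\in\HH^3(M,\al)$ depends only on the
similarity class of $\T$. We call it the \emph{obstruction} of $\T$.

\begin{teo}\label{teo:obs}
Let $\T$ be a partial kernel.
\begin{itemize}
\item[(i)] $\T$ is similar to a strict partial kernel if and only if the image
of $o(\T)$ in $H^2(\Pic)$ is trivial.
\item[(ii)] $\T$ is similar to a partial generalized crossed product if and only
if $o(\T)=1$.
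\item[(iii)] If $\mu$ is a factor set for $\T$, then
$(\Gm,\nu)\mapsto[c(\varphi)]$, for any $\varphi:\Gm\fr\T$, is a bijection from
the isomorphism classes of crossed products similar to $\T$ onto $\C(\al)$.
\end{itemize}
\end{teo}

\begin{proof}
A strict kernel has a multiplication with trivial divisor, and a crossed product
has one with $\omega=1$. This proves necessity in (i) and (ii). Conversely, the
condition in (i) says that $\dv\mu=\partial b\,(\delta L)^{-1}$ for some
$(b,L)\in K^2$, and that in (ii) says that $\omega(\T,\mu)=d(b,L)$. Realize
$(b,L)$ as $c(\varphi)$. By Lemma~\ref{lem:c}(i), $\dv\nu=1$ in the first case
and $\omega(\Gm,\nu)=1$ in the second.

(iii) By Lemma~\ref{lem:c}(i), $\nu$ is a factor set exactly when $c(\varphi)$ is
a cocycle. The map is well defined by items (ii) and (iii) of that lemma, and
onto by item (iv). If $\varphi:\Gm\fr\T$ and $\varphi':\Gm'\fr\T$ give the same
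class, we can rescale $\varphi'$ so that $c(\varphi')=c(\varphi)$. Then
$c(\varphi^{-1}\varphi')=1$, so $\varphi^{-1}\varphi'$ is an isomorphism of
crossed products.
\end{proof}

\section{The group $\HH^3(G,\al)$ and the realization of obstructions}\label{sec:real}

In this section we start from a commutative unital ring $\Z$ with a partial
action, and the ring $R$ is to be constructed.

\subsection{Partial cohomology of free groups}

Let $\Phi$ be a free group. We regard its elements as the vertices of its Cayley
tree and write $[v,w]$ for the set of vertices of the geodesic from $v$ to $w$.
A unital partial action $\beta$ of $\Phi$, with idempotents $\e_w$, is
\emph{semi-saturated} if $\e_w\leq\e_v$ whenever $v\in[1,w]$. The next lemma is
the counterpart, for our cochains, of a theorem of B. Steinberg \cite{Ste} on the
groupoids of such actions. Like his proof, ours sums along geodesics.

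\begin{lem}\label{lem:free}
If $\beta$ is semi-saturated, then $H^n(\Phi,\beta,F)=1$ for $n\geq2$ and
$F=\U,\I,\D,\Pic$. Consequently $\HH^n(\Phi,\beta)=1$ for $n\geq3$.
\end{lem}

\begin{proof}
Let $E_n$ be the free abelian group on the tuples
$\sigma=(g_0,\dots,g_n)\in\Phi^{n+1}$, with the usual boundary $\partial_E$. Put
$\e_\sigma=\e_{g_0}\cdots\e_{g_n}$, and let $T(\sigma)$ be the subtree spanned by
the $g_i$. Each vertex $v$ of $T(\sigma)$ lies in some $[1,g_i]$, so
$\e_\sigma\leq\e_v$.

For $c\in C^n(F)$ set
\[
\tilde c(\sigma)=\beta_{g_0}\bigl(c(g_0^{-1}g_1,\dots,g_{n-1}^{-1}g_n)\bigr)\in F(\e_\sigma).
\]
This identifies $C^n(F)$ with the group of all families
$\tilde c(\sigma)\in F(\e_\sigma)$ such that
$\beta_g\tilde c(\sigma)=\e_g\tilde c(g\sigma)$. If $z=\sum m_j\sigma_j\in E_n$
has all its vertices in $T(\sigma)$, for a tuple $\sigma$ of any length, then
$\e_\sigma\leq\e_{\sigma_j}$ and we may define
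\[
\tilde c_\sigma(z)=\prod_j(\e_\sigma\tilde c(\sigma_j))^{m_j}\in F(\e_\sigma).
\]
In this notation $\widetilde{\delta c}(\sigma)=\tilde c_\sigma(\partial_E\sigma)$.

Define $\rho:E\to E$ as follows. Let $\rho_0=\id$ and $\rho_n=0$ for $n\geq2$.
Let $\rho_1(g_0,g_1)$ be the signed sum of the edges $(v,vs)$, with $s$ a free
generator, along the geodesic from $g_0$ to $g_1$. The three sides of a triangle
in a tree cancel, so $\rho$ is an equivariant chain map. Put $h_0=0$ and,
inductively,
\[
h_n\sigma=g_0*(\sigma-\rho\sigma-h_{n-1}\partial_E\sigma),
\]
where $g_0*$ inserts $g_0$ as the first vertex. By induction the chain in
parentheses is a cycle, and so $\partial_Eh+h\partial_E=\id-\rho$. Moreover $h$ is
equivariant, and $h\sigma$ has its vertices in $T(\sigma)$.

Let $c$ be a cocycle of degree $n\geq2$. The formula
$\tilde c'(\sigma)=\tilde c_\sigma(h\sigma)$ defines a cochain $c'$ of degree
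$n-1$. For $\sigma\in\Phi^{n+1}$ we get
\[
\widetilde{\delta c'}(\sigma)=\tilde c_\sigma(h\partial_E\sigma)
=\tilde c(\sigma)\,\tilde c_\sigma(\partial_Eh\sigma)^{-1}=\tilde c(\sigma).
\]
So $c$ is a coboundary. The last assertion follows from Proposition~\ref{pro:les}.
\end{proof}

\subsection{Realization}

A cochain is \emph{normalized} if its value is trivial whenever one of its
arguments is $1$. By the normalization theorem (the dual of
\cite[Theorem 8.3.8]{Wei}), the normalized cochains compute $H^n(\I)$ and
$H^n(\D)$. By the five lemma they also compute $\HH^n$.

\begin{teo}\label{teo:real}
Let $\al$ be a unital partial action of a group $G$ on a commutative unital ring
$\Z$. For every class in $\HH^3(G,\al)$ there are a unital ring $R$ with centre
$\Z$, projective as a $\Z$-module, and a partial kernel $\T$ of $G$ over $R$
which induces $\al$ and has this class as its obstruction.
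\end{teo}

\begin{proof}
Represent the class by a normalized cocycle $(a,N)$.

\emph{Step 1: lifting to a free group.} Let $\Phi$ be free on the symbols $s_x$
$(x\in G)$ and one more symbol $t$. Define $\pi:\Phi\to G$ by $\pi(s_x)=x$ and
$\pi(t)=1$, and put
\[
\e_w=\prod_{v\in[1,w]}1_{\pi(v)},\qquad \beta_w=\e_w\al_{\pi(w)}.
\]
Then $\beta_w\beta_{w'}$ is $\al_{\pi(ww')}$ multiplied by the idempotents
$1_{\pi(v)}$ with $v\in[1,w]\cup[w,ww']$. In a tree this set equals
$[1,w]\cup[1,ww']$. Hence $\beta_w\beta_{w'}=\e_w\beta_{ww'}$, and $\beta$ is a
semi-saturated unital partial action of $\Phi$. Note that
$\e_w\leq1_{\pi(w)}$ and $\beta_{s_x}=\al_x$.

Composing cochains with $\pi$ and restricting to the smaller idempotents gives a
chain map $\pi^*$ which preserves normalized cochains. By Lemma~\ref{lem:free},
$\pi^*(a,N)=d(b,J^{-1})$ for normalized cochains $b$ and $J$ of $\Phi$.
Explicitly, $\delta b=\pi^*a$ and
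\begin{equation}\label{bJ}
b(w,w')\,J_w\,\beta_w(J_{w'})=\e_wN_{x,y}J_{ww'}
\qquad(x=\pi(w),\ y=\pi(w')).
\end{equation}

\emph{Step 2: the ring and the bimodules.} On
$A=\bigoplus_{w\in\Phi}\hZ\e_w\xi_w$, where the $\xi_w$ are symbols, define a
product by
\[
(l\xi_w)(l'\xi_{w'})=b(w,w')\,l\beta_w(l')\,\xi_{ww'}.
\]
It has identity $\xi_1$. If $p,p',p''$ lie in the components of $w,w',w''$, then
$\delta b=\pi^*a$ gives
\begin{equation}\label{nonass}
p(p'p'')=a(\pi w,\pi w',\pi w'')\,(pp')p''.
\end{equation}
Put
\[
\T_x=\bigoplus_{\pi(w)=x}J_w\xi_w,\qquad R=\T_1.
\]
By \eqref{bJ}, $\T_x\T_y\subseteq N_{x,y}\T_{xy}$. By Lemma~\ref{lem:div}, the
latter submodule of $A$ is isomorphic to $N_{x,y}\ot_\Z\T_{xy}$.

Since $(a,N)$ is normalized, $R\T_x$ and $\T_xR$ lie in $\T_x$, and the product
in \eqref{nonass} is associative as soon as one of the three factors lies in
$R$. Thus $R$ is an associative unital ring, each $\T_x$ is an $R$-bimodule, and
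the product induces bimodule maps
\[
\mu^0_{x,y}:\T_x\ot_R\T_y\to N_{x,y}\ot_\Z\T_{xy}.
\]
Identify $\Z$ with $\Z\xi_1$. Then $1_xp=p$ and $pz=\al_x(z)p$ for $p\in\T_x$ and
$z\in\Z$. In particular $\Z$ is central in $R$. As a direct sum of the modules
$J_w$, the ring $R$ is $\Z$-projective.

\emph{Step 3: the centre.} Let $\Phi_0\subseteq\ker\pi$ be the subgroup generated
by $s_1$ and $t$. For $v\in\Phi_0$ we have $\beta_v=\id$, and hence
$\e_{vw}=\e_w$ for all $w$. Let $r=\sum r_w\xi_w$ be central in $R$, and let
$v\in\Phi_0$ and $l\in J_v$. Comparing the coefficients of $\xi_{vw}$ in
$(l\xi_v)r=r(l\xi_v)$ gives
\[
b(v,w)\,l\,r_w=b(vwv^{-1},v)\,l\,r_{vwv^{-1}}.
\]
Here $b(v,w)$ is a unit of $\hZ\e_w$, and $J_v\hZ=\hZ$. So $r_w\neq0$ implies
$r_{vwv^{-1}}\neq0$. The support of $r$ is finite, so each $w$ in it is
centralized by a subgroup of finite index in $\Phi_0$. Such a subgroup is
non-abelian, whereas a non-trivial element of a free group has cyclic
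centralizer. Therefore $w=1$ and $r\in\Z$.

\emph{Step 4: the maps $\mu^0_{x,y}$ are bijective.} Put $s=s_x$ and
$V=J_s\xi_s\subseteq\T_x$. Let $\pi(w)=y$. By Lemma~\ref{lem:div} and
\eqref{bJ}, the product maps $V\ot_\Z J_w\xi_w\simeq J_s\al_x(J_w)$ bijectively
onto $N_{x,y}J_{sw}\xi_{sw}$. Since $w\mapsto sw$ is a bijection
$\pi^{-1}(y)\to\pi^{-1}(xy)$, the product
\[
V\ot_\Z\T_y\to N_{x,y}\T_{xy}
\]
is bijective. For $y=1$ this says that $V\ot_\Z R\simeq\T_x$ as right
$R$-modules. Hence $V\ot_\Z\T_y\to\T_x\ot_R\T_y$ is bijective for every $y$, and
so is $\mu^0_{x,y}$.

\emph{Step 5: conclusion.} By Step 4,
$\T_x\ot\T_{x^{-1}}\simeq N_{x,x^{-1}}\ot_\Z R$ is an invertible
$R1_x$-bimodule. Likewise $\T_{x^{-1}}\ot\T_x$ is an invertible
$R1_{x^{-1}}$-bimodule. So the $(R1_x,R1_{x^{-1}})$-bimodule $\T_x$ has a left
and a right inverse. It is therefore a partial equivalence, and
$\al_{\T_x}=\al_x$. Thus $\T$ is a partial kernel with multiplication
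$\mu_{x,y}=(N_{x,y},\mu^0_{x,y})$.

In $A$ we have $(kp)p'=k(pp')$ and $p(kp')=\al_x(k)(pp')$ for $k\in\hZ$ and $p$
in the component of $w\in\pi^{-1}(x)$. So the two iterated multiplications in
\eqref{assoc} are the two iterated products in $A$. By \eqref{nonass},
$\omega(\T,\mu)=(a,N)$.
\end{proof}

\begin{obs}\label{obs:H3}
If $a\in Z^3(\U)$ and $N$ is trivial, Lemma~\ref{lem:free} allows us to take $J$
trivial. Then the $\mu_{x,y}$ are ordinary isomorphisms. Hence every class of
$H^3(G,\al,\U)$ is the associativity obstruction, in the sense of
\cite[Section 3.3]{DR}, of a unital partial representation $G\to\Pics(R)$. If
$\al$ is global, $R$ is then free over $\Z$.
\end{obs}

Consider all pairs $(R,\T)$, where $R$ is a unital $\Z$-projective ring with
centre $\Z$ and $\T$ is a partial kernel of $G$ inducing $\al$. Their product is
defined by
\[
(R,\T)(R',\T')=(R\ot_\Z R',\ (\T_x\ot_\Z\T'_x)_x),
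\]
using the left actions of $\Z$. Call a pair \emph{split} if $\T$ is similar to a
crossed product. Call two pairs \emph{stably isomorphic} if they become
isomorphic after each is multiplied by a split pair.

\begin{cor}\label{cor:brauer}
The stable isomorphism classes of pairs form a group, and $o$ is an isomorphism
of this group onto $\HH^3(G,\al)$.
\end{cor}

\begin{proof}
For a projective $\Z$-module $E$, the centralizer of $R$ in $R\ot_\Z E$ is
$\Z\ot_\Z E$, because this holds for free $E$ and passes to direct summands. It
follows that $R\ot_\Z R'$ has centre $\Z$. Since $\T$ and $\T'$ induce the same
$\al$,
\[
(\T_x\ot_\Z\T'_x)\ot_{R\ot_\Z R'}(\T_y\ot_\Z\T'_y)
\simeq(\T_x\ot_R\T_y)\ot_\Z(\T'_x\ot_{R'}\T'_y).
\]
Thus the product is a pair, and $\mu\ot_\Z\mu'$ is a multiplication on it with
cocycle $\omega(\T,\mu)\omega(\T',\mu')$. So $o$ is multiplicative. By
Theorem~\ref{teo:obs} the split pairs are those with $o=1$, and by
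Theorem~\ref{teo:real} the map $o$ is onto. If pairs $X$ and $X'$ have the same
obstruction, choose $Y$ with the inverse obstruction. Then $YX$ and $YX'$ are
split, and $X(YX')\simeq X'(YX)$.
\end{proof}

\section{The long exact sequence}\label{sec:seq}

We return to an arbitrary monoid $M$ and a ring $R$ with local units. Fix a
partial kernel $\T$ and a multiplication $\mu$, which need not be a factor set.

\subsection{The homomorphism $\LL$}

Let $\Pic_\Z(R)$ be the group of classes of invertible bimodules $P$ with
$\al_P=\id$. For such a $P$ choose a bimodule $P'$ and an isomorphism
$P'\ot P\to R$. This choice is unique up to a unique isomorphism. Put
\[
{}^PX=P\ot X\ot P',\qquad {}^P\varphi=\id\ot\varphi\ot\id.
\]
Contracting $P'\ot P$ gives natural associative isomorphisms
${}^PX\ot{}^PY\to{}^P(X\ot Y)$. By Lemma~\ref{lem:frac}(iii), the operation
$\varphi\mapsto{}^P\varphi$ preserves scalars and divisors. Hence ${}^P\T$ is a
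partial kernel inducing $\al$. It carries an induced multiplication ${}^P\mu$, and
\begin{equation}\label{conj}
\omega({}^P\T,{}^P\mu)=\omega(\T,\mu),\qquad c({}^P\varphi)=c(\varphi).
\end{equation}
Consider the subgroups
\begin{align*}
\Pic_\Z(R)^{(M)}&=\{[P]\in\Pic_\Z(R):{}^P\T_x\sim\T_x\text{ for all }x\},\\
\Pic_\Z(R)^{M}&=\{[P]\in\Pic_\Z(R):{}^P\T_x\simeq\T_x\text{ for all }x\}.
\end{align*}
For $[P]$ in the first one, choose $\varphi:{}^P\T\fr\T$. By \eqref{conj} and
Lemma~\ref{lem:c}(i), $c(\varphi)$ is a cocycle. Let $\LL[P]\in\C(\al)$ be its class.

\begin{lem}\label{lem:L}
The map $\LL:\Pic_\Z(R)^{(M)}\to\C(\al)$ is a homomorphism independent of all
choices, including that of $\mu$. Moreover,
$\ker(\zeta\LL)=\Pic_\Z(R)^M$, and $\LL[L\ot_\Z R]$ is the class of $d(1,L)$ for
every $L\in\D(1)$.
\end{lem}

\begin{proof}
Independence of $\varphi$ follows from Lemma~\ref{lem:c}(iii), and independence
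of $P$ and $P'$ within their classes from Lemma~\ref{lem:c}(ii). Rescaling $\mu$
rescales ${}^P\mu$ by the same cochain, so it does not affect \eqref{defc}.

Given also $\varphi_1:{}^{P_1}\T\fr\T$, the composite
$\varphi\circ{}^P\varphi_1:{}^{P\ot P_1}\T\fr\T$ has cocycle
$c(\varphi)c(\varphi_1)$. Thus $\LL$ is a homomorphism.

We have ${}^P\T_x\simeq\dv\varphi_x\ot_\Z\T_x$. By Lemma~\ref{lem:sim}(i), the
class of $\dv\varphi_x$ is trivial exactly when ${}^P\T_x\simeq\T_x$. This gives
the kernel of $\zeta\LL$.

For $P=L\ot_\Z R$ take $P'=L^{-1}\ot_\Z R$, with the tautological maps
$\kappa:P\fr R$ and $\kappa':P'\fr R$, and use $\kappa'\ot\kappa$ as the
contraction. Then $\varphi_x=\kappa\ot\id\ot\kappa'$ satisfies \eqref{defc} with
$b=1$, and its divisor is $L\al_x(L)^{-1}$. So $c(\varphi)=d(1,L)$.
\end{proof}

\subsection{The group $\p(\T/R)$ and the first exact sequence}

Let $\p(\T/R)$ be the set of isomorphism classes of pairs $(P,\sigma)$, where
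$[P]\in\Pic_\Z(R)$ and $\sigma_x:P\ot\T_x\to\T_x\ot P$ are ordinary isomorphisms with
\begin{equation}\label{hex}
(\mu_{x,y}\ot\id)(\id\ot\sigma_y)(\sigma_x\ot\id)=\sigma_{xy}(\id\ot\mu_{x,y}).
\end{equation}
Since $\al_P=\id$, this condition does not depend on $\mu$. The rule
\[
(P,\sigma)(P_1,\sigma')=(P\ot P_1,\ (\sigma\ot\id)(\id\ot\sigma'))
\]
makes $\p(\T/R)$ a monoid.

\begin{pro}\label{pro:first}
$\p(\T/R)$ is a group, and there is an exact sequence
\[
1\to H^1(\U)\to\p(\T/R)\to\Pic_\Z(R)^{(M)}\xrightarrow{\ \LL\ }\C(\al).
\]
\end{pro}

\begin{proof}
Tensoring on the right with $P$ and contracting $P'\ot P$ is a bijection from the
families of isomorphisms $\varphi_x:{}^P\T_x\to\T_x$ to the families
$\sigma_x:P\ot\T_x\to\T_x\ot P$. It turns the equation
$\mu(\varphi_x\ot\varphi_y)=\varphi_{xy}\,{}^P\mu$ into \eqref{hex}. So $P$ admits
a $\sigma$ if and only if $c(\varphi)=1$ for some $\varphi:{}^P\T\fr\T$. By
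Lemma~\ref{lem:c}(iii) this means that $\LL[P]=1$. Hence
$(P,\sigma)\mapsto[P]$ maps $\p(\T/R)$ onto $\ker\LL$.

For $P=R$, each $\sigma_x$ is multiplication by some $u_x\in\U(1_x)$, and
\eqref{hex} says that $\delta u=1$. The automorphism $z\in\U(\Z)$ of $R$ changes
$u$ into $u\,\delta z$. So the preimage of the identity is the group $H^1(\U)$.

Finally, let $X\in\p(\T/R)$. As $\ker\LL$ is a group, there is $Y$ with $XY$ in
this preimage. So every $X$ has a right inverse, and $\p(\T/R)$ is a group.
\end{proof}

\subsection{The group $\B(\T/R)$ and the second exact sequence}

Following \cite{Miy,DR}, we put
\[
\B(\T/R)=\coker\LL,\qquad \overline H^1(M,\al,\Pic)=\coker(\zeta\LL).
\]
By the last assertion of Lemma~\ref{lem:L}, these are quotients of $\HH^2$ and
$H^1(\Pic)$, respectively. They are equal to $\HH^2$ and $H^1(\Pic)$ when
$\Pic_\Z(R)=\Pic(\Z)$, for example when $R$ is unital and commutative, or Azumaya.

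\begin{obs}
Suppose that $\mu$ is a factor set, and let $\Gm$ be a crossed product similar to
$\T$. Then ${}^P\Gm$ is similar to $\T$ exactly when $[P]\in\Pic_\Z(R)^{(M)}$. In
that case \eqref{conj} and Lemma~\ref{lem:c}(ii) show that its class in $\C(\al)$
is that of $\Gm$ multiplied by $\LL[P]$. So $\B(\T/R)$ classifies the crossed
products similar to $\T$ up to isomorphism and conjugation by $\Pic_\Z(R)$.
\end{obs}

\begin{pro}\label{pro:second}
There is an exact sequence
\[
1\to\ker\LL\to\Pic_\Z(R)^M\xrightarrow{\ \LL\ }H^2(\U)\to\B(\T/R)
\xrightarrow{\ \zeta\ }\overline H^1(M,\al,\Pic)\to\coker\zeta\to1.
\]
\end{pro}

\begin{proof}
This is the kernel-cokernel sequence of the composite
\[
\Pic_\Z(R)^{(M)}\xrightarrow{\ \LL\ }\C(\al)\xrightarrow{\ \zeta\ }Z^1(\Pic),
\]
which is available since the last two groups are abelian. We have
$\ker(\zeta\LL)=\Pic_\Z(R)^M$ by Lemma~\ref{lem:L}, and $\ker\zeta=H^2(\U)$ by
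Corollary~\ref{cor:C}.
\end{proof}

\subsection{Comparison with the seven term sequence}

\begin{pro}\label{pro:comp}
Let $R$ be unital, let $G$ be a group and let $\T:G\to\Pics(R)$ be a unital
partial representation with a factor set $\mu$. Then the seven groups of
\eqref{DRseq} are isomorphic, in order, to
\[
H^1(\U),\quad\p(\T/R),\quad\Pic_\Z(R)^G,\quad H^2(\U),\quad\B(\T/R),\quad
\overline H^1(G,\al,\Pic),\quad H^3(\U).
\]
The maps of \eqref{DRseq} correspond to those of
Propositions~\ref{pro:first} and~\ref{pro:second} and to $\tau$.
\end{pro}

\begin{proof}
\emph{Coefficients.} By definition $H^n_\T(G,\al,\Z)=H^n(\U)$. The monoid
$\Pics_0(R)$ consists of the classes of partially invertible bimodules $P$ with
$P|R$. By Lemma~\ref{lem:sim}, $L\mapsto L\ot_\Z R$ identifies $\Pic(e)$ with the
unit group of its ideal generated by $[Re]$. By \eqref{can}, this identification
takes $\al_x$ to $\al_x^*=[\T_x\ot-\ot\T_{x^{-1}}]$. Our $\Pic_\Z(R)^{(G)}$ is the
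group with the same name in \cite{DR}. Our $\Pic_\Z(R)^G$ is
$\Pic_\Z(R)\cap\Pics_\Z(R)^{\al^*}$, by the description of the invariants in
\cite[Section 3.2]{DR}.

\emph{Crossed products.} The group $\C(\T/R)$ of \cite[Theorem 4.1]{DR} consists
of the classes of crossed products similar to $\T$, and its identity is $\T$.
Theorem~\ref{teo:obs}(iii) gives a bijection $\C(\T/R)\to\C(\al)$, and we check
that it is multiplicative. The product of $(\Gm,\nu)$ and $(\Omega,\nu')$ has
components $\Gm_x\ot\T_{x^{-1}}\ot\Omega_x$ and factor set
\[
(\nu_{x,y}\ot\mu_{y^{-1},x^{-1}}\ot\nu'_{x,y})(\id\ot T\ot\id).
\]
Here $T$ is Miyashita's isomorphism interchanging $\T_{x^{-1}}\ot\Omega_x$ and
$\Gm_y\ot\T_{y^{-1}}$. On $(L\ot_\Z R)\ot(L'\ot_\Z R)$, the formula for $T$ in
\cite[Section 2.3]{DR} is the flip of $L$ and $L'$. So $T$ commutes with ordinary
and with tautological fractional isomorphisms, and hence with all of them.

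Take $\varphi:\Gm\fr\T$ and $\psi:\Omega\fr\T$. By Lemma~\ref{lem:frac}(iii) and
the equality $\al_x\al_{x^{-1}}=1_x\id$, the family $\varphi_x\ot\id\ot\psi_x$ has
cocycle $c(\varphi)c(\psi)$. It goes from the product of $\Gm$ and $\Omega$ to
the product of $\T$ with itself, which is isomorphic to $\T$. This proves
multiplicativity.

In \cite{DR} the maps $\LL$ and $\zeta$ are given by $P\mapsto{}^P\T$ and
$\Gm\mapsto([\Gm_x\ot\T_{x^{-1}}])_x$. They correspond to ours, so the two
cokernels agree. The identification of $\ker\zeta$ with $H^2(\U)$ used there
differs from ours by inversion.

\emph{The last map.} Let $[L]\in Z^1(\Pic)$ and $\Gm_x=L_x\ot_\Z\T_x$. The image
of $[L]$ in \cite{DR} is the class of $a_\nu^{-1}$, where $\nu$ is a
multiplication on $\Gm$ by ordinary isomorphisms. If $\varphi$ is tautological
and $c(\varphi)=(b,L)$, then Lemma~\ref{lem:c}(i) gives $\partial b=\delta L$ and
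$a_\nu^{-1}=\delta b$. So this image is $\tau[L]$.

\emph{The second term.} Put $\Delta=\Delta(\T)$. An element of
$\p_\Z(\Delta/R)^{(G)}$ is the class of an $R$-bimodule map $\phi:P\to X$, where
$[P]\in\Pic_\Z(R)$ and $X$ is an invertible $\Delta$-bimodule. It is required to
induce isomorphisms $P\ot\Delta\simeq X\simeq\Delta\ot P$ and to satisfy
$\phi(P)\T_x=\T_x\phi(P)$. The composite isomorphism therefore has components
$\sigma_x:P\ot\T_x\to\T_x\ot P$. They satisfy \eqref{hex} because $X$ is a
$\Delta$-bimodule.

Conversely, let $(P,\sigma)$ be given. By \eqref{hex}, $\sigma_1$ is an idempotent
automorphism of $P$, hence the identity. So $(u\ot p)v=u\,\sigma(p\ot v)$ makes
$X=\Delta\ot P$ a unital $\Delta$-bimodule, and we put $\phi(p)=1\ot p$. The two
constructions are mutually inverse, and take $X\ot_\Delta X_1$ to the product of
pairs. In particular $X$ is invertible, as $\p(\T/R)$ is a group. Finally, the
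twist of $\Delta$ by the automorphism which multiplies $\T_x$ by $u_x$, where
$u\in Z^1(\U)$, corresponds to the pair $(R,u)$. So the first two maps agree as well.
\end{proof}

\subsection{The main theorem}

Propositions~\ref{pro:first} and~\ref{pro:second} are spliced along $\ker\LL$.
The result is spliced with Corollary~\ref{cor:C} along $\coker\zeta$, which
$\tau$ embeds in $H^3(\U)$. Together with Theorems~\ref{teo:obs}
and~\ref{teo:real} and Proposition~\ref{pro:comp}, this proves the following.

\begin{teo}\label{teo:main}
Let $R$ be a ring with local units, $M$ a monoid, and $\T$ a partial kernel of $M$
over $R$, with induced partial action $\al$ on $\Z$. Then the infinite sequence of groups
\begin{align*}
1&\to H^1(M,\al,\U)\to\p(\T/R)\to\Pic_\Z(R)^M\\
&\to H^2(M,\al,\U)\to\B(\T/R)\to\overline H^1(M,\al,\Pic)\\
&\to H^3(M,\al,\U)\to\HH^3(M,\al)\to H^2(M,\al,\Pic)\to\cdots\\
&\to H^n(M,\al,\U)\to\HH^n(M,\al)\to H^{n-1}(M,\al,\Pic)\to H^{n+1}(M,\al,\U)\to\cdots
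\end{align*}
is exact. Moreover:
\begin{itemize}
\item[(i)] $\T$ is similar to a partial generalized crossed product if and only if
the element $o(\T)$ of the eighth term is trivial. It is similar to a strict
kernel if and only if the image of $o(\T)$ in the ninth term is trivial.
\item[(ii)] If $M$ is a group, every element of the eighth term is the obstruction
of a partial kernel inducing $\al$ over a unital ring with centre $\Z$.
\item[(iii)] If $M$ is a group, $R$ is unital and $\T$ has a factor set, then the
first seven terms form the sequence \eqref{DRseq}.
\end{itemize}
\end{teo}

\begin{cor}
If $M$ is a free group and $\al$ is semi-saturated, then $\T$ is similar to a
partial generalized crossed product, and $\B(\T/R)\simeq\overline H^1(M,\al,\Pic)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:free}, the groups $H^2(\U)$, $H^3(\U)$ and $\HH^3$ are trivial.
\end{proof}

\begin{exe}\label{exe:34}
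Let $\Z=\mathbb Z[\sqrt{34}]$, with fraction field $k$, and let $G=\langle g\rangle$
be the Galois group. The units of $\Z$ are $\pm(35+6\sqrt{34})^m$, all of norm
$1$. The group $\Pic(\Z)$ has order $2$ and is generated by
$\mathfrak p=(3,5+\sqrt{34})$, with $\mathfrak p\cdot g\mathfrak p=(3)$ and
$\mathfrak p^2=(5+\sqrt{34})$.

The rings $k$ and $\hZ$ both embed equivariantly in $\prod_{\mathfrak m}k$, and
Lemma~\ref{lem:div} holds for each of these three overrings of $\Z$. So $\tau$
can be computed with fractional ideals and the periodic resolution of $G$.
In even degrees, $g\mathfrak p/\mathfrak p$ is generated by $3/(5+\sqrt{34})$,
which has norm $-1$. Hence $\tau:H^{2j}(\Pic)\to H^{2j+2}(\U)=\{\pm1\}$ is
bijective. In odd degrees, $\mathfrak p\cdot g\mathfrak p$ has the invariant
generator $3$, so $\tau$ is trivial. The groups $H^{2j+1}(\U)=\U(\Z)/\U(\Z)^2$
have order $4$.

It follows that, for $n\geq2$, the group $\HH^n$ has order $2$ if $n$ is even and
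order $4$ if $n$ is odd. Each of the three kinds of arrows in the continuation is
non-trivial infinitely often.

If $G$ acts trivially instead, then $g\mathfrak p/\mathfrak p=\Z$, so $\HH^3$ maps
onto $H^2(\Pic)\neq1$. Theorem~\ref{teo:real} then provides a kernel over a ring
$R$ with centre $\Z$ which is not similar to any homomorphism $G\to\Pic(R)$. Its
obstruction does not come from $H^3(G,\U(\Z))$.
\end{exe}

\end{document}
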